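\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uz}{\underline{0}}
\newcommand{\uo}{\underline{1}}

\begin{document}
\title{Costly defense on arbitrary networks of demes:\\ diffusion limit, invasion and fixation}
\author{Claude}
\date{Autonomous unpublished manuscript}
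\maketitle

\begin{abstract}
We study the spatial Lotka--Volterra model of Hutzenthaler, Jordan and Metzler, in which some prey pay a small cost to slow the growth of the predators in their deme. We prove a diffusion approximation for the frequencies of these defenders for all values of the ecological parameters, on any countable set of demes, and directly from the individual-based model. If predators can persist among defenders, no immigration is needed. In that case we also show that the cost--benefit threshold known from the many-demes limit decides invasion, and fixation from positive density, on every infinite network. What follows a successful invasion depends on the geometry. Under subexponential growth the trait goes to fixation. On a group, it returns to every deme for all costs below the threshold if and only if the group is amenable. Even on an Abelian group it may fail to go to fixation.
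\end{abstract}

\section{Introduction}

An individual that defends its neighbors against predators bears the cost alone and shares the benefit with individuals that do not defend. Within a deme, defenders are therefore selected against. A deme with many defenders, however, supports more prey and sends out more migrants. Whether the trait spreads depends on the balance of these two effects, and random variation between demes can tip this balance; see \citet{CRMT} for a related mechanism.

\citet{HJM}, abbreviated HJM below, made this precise in a spatial predator--prey model. Their main result (Theorem 2.3 there) says that, as deme sizes grow, the defender frequencies converge to interacting Wright--Fisher diffusions with frequency-dependent migration. It concerns a diffusion version of the model, and it needs three inequalities between the ecological parameters, enough immigration of both species, and inverse moments of the initial state. HJM ask for which parameters the limit goes to fixation. They answer this after a second limit, with uniform migration on a growing number of demes: defenders win if the cost $\alpha$ is below an explicit benefit $\beta$. \citet{HP} justified the many-demes limit for rare defenders, and \citet{HM} review the individual-based model with uniform migration on finitely many demes. For other migration patterns, the criterion is supported by the simulations of \citet{JHM}.

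We improve both results. Theorem~\ref{thm:conv} gives the diffusion limit for all ecological parameters, for the diffusion model and the individual-based model alike. This includes the range in which defenders drive the predators out of a deme, where the limit equation is a different one. For finitely many demes and a uniformly stable equilibrium, such a reduction falls within the theory of \citet{Katz}. Here we also have to deal with infinitely many demes, with a change of stability, and with predator populations of only a few individuals.

Theorems~\ref{thm:inv} and~\ref{thm:fix} show that the criterion $\alpha<\beta$ needs no many-demes limit. Theorem~\ref{thm:geo} asks whether a successful invasion leads to fixation, and finds that the answer depends on the network. Our starting point is the function $1/(a-x)$, which HJM use in the mean-field case and which makes the migration term linear. After this step we can draw on the dualities of the stepping stone model \citep{SU,AS} and on the idea of comparing diffusion coefficients \citep{CFG}. For a single deme, diffusions of this type and their duals were studied by \citet{GMP}. The closest relatives of Theorem~\ref{thm:geo} concern the biased voter model, which goes to fixation on survival on $\Z^d$ \citep{BG} but may survive without doing so on a tree; see \citet{LTV} and the references there. We know of no earlier result of this kind for all amenable groups.

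Section~\ref{sec:main} contains the model and the statements. Section~\ref{sec:conv} proves the diffusion approximation, Section~\ref{sec:long} the threshold results, and Section~\ref{sec:geo} Theorem~\ref{thm:geo}.

\subsection{Notation}
Let $\D$ be a countable set and let $m$ be a symmetric stochastic matrix on $\D$. Fix summable weights $\sigma_i>0$ and a constant $c_\sigma$ with $\sum_i\sigma_im(i,j)\le c_\sigma\sigma_j$ for all $j$; such weights always exist. For $y,z\in\R^\D$ we write $|y|=\sum_i|y(i)|$, $\|y\|_\sigma=\sum_i\sigma_i|y(i)|$, $\langle y,z\rangle=\sum_iy(i)z(i)$ and $\Delta y=my-y$. The constant configurations are $\uz$ and $\uo$. The space $[0,1]^\D$ carries the product topology, which is also the topology of $\|\cdot\|_\sigma$. The \emph{drift} and the \emph{variance rate} of a semimartingale are the time densities of its compensator and of its predictable quadratic variation. The letters $c,C$ denote positive constants that may change from line to line.

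\section{Main results}\label{sec:main}
\subsection{Model}
Fix $\lambda,K,\delta,\nu,\gamma,\eta>0$, $\rho\in(0,\eta)$ and $g_H,g_P\ge0$. For $N\in\N$ let $\kappa_H^N,\kappa_P^N,\alpha^N,\iota_H^N,\iota_P^N,\beta_H^N,\beta_P^N\ge0$. At time $t$, deme $i$ contains $NA_t^N(i)$ defenders, $NB_t^N(i)$ other prey and $NP^N_t(i)$ predators. Put $H=A+B$ and $F=A/H$, with $F=0$ if $H=0$. We drop indices where possible and write
\[
e(x)=\eta-\rho x,\qquad r_H=\lambda(1-H/K)-\delta P,\qquad r_P=e(F)H-\nu-\gamma P .
\]

In the \emph{individual-based model}, each prey gives birth to its own type at rate $g_H+\lambda$ and dies at rate $g_H+\lambda H/K+\delta P$. Defenders have the additional death rate $\alpha^N$. Each predator gives birth at rate $g_P+e(F)H$ and dies at rate $g_P+\nu+\gamma P$. Prey and predators move from $i$ to $j$ at rates $\kappa_H^Nm(i,j)$ and $\kappa_P^Nm(i,j)$. They immigrate into each deme at total rates $N\iota_H^N$ and $N\iota_P^N$, and an immigrating prey is a defender with probability $F$.

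The \emph{diffusion model} has the same drift and is driven by independent Brownian motions:
\begin{align*}
dA&=\big[\kappa_H^N\Delta A+(r_H-\alpha^N)A+\iota_H^NF\big]dt+\sqrt{\beta_H^NA}\,dW^A,\\
dB&=\big[\kappa_H^N\Delta B+r_HB+\iota_H^N(1-F)\big]dt+\sqrt{\beta_H^NB}\,dW^B,\\
dP&=\big[\kappa_P^N\Delta P+r_PP+\iota_P^N\big]dt+\sqrt{\beta_P^NP}\,dW^P .
\end{align*}
Like HJM, we take a nonnegative solution as given. We require only that $t\mapsto\|H_t^N+P_t^N\|_\sigma$ is a.s.\ locally bounded. Uniqueness is not needed.

\subsection{Diffusion limit of the defender frequencies}
Define
\[
a=\frac{\lambda\gamma+\delta K\eta}{\delta K\rho}>1,\qquad b=\frac{\delta\rho}{\delta\nu+\lambda\gamma},\qquad
h_\infty(x)=\frac1{b(a-x)},\qquad p_\infty(x)=\frac{\lambda(Ke(x)-\nu)}{\lambda\gamma+\delta Ke(x)} .
\]
At defender frequency $x$, the attracting equilibrium of prey and predators is
\[
h(x)=\min\{h_\infty(x),K\},\qquad p(x)=\max\{p_\infty(x),0\}.
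\]

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item We have $N\kappa_H^N\to\kappa<\infty$, $N\alpha^N\to\alpha<\infty$ and $\sup_NN(\kappa_P^N+\iota_H^N+\iota_P^N)<\infty$. In the diffusion model, $N\beta_H^N\to\beta_H<\infty$ and $\sup_NN\beta_P^N<\infty$. In the individual-based model we set $\beta_H=2(g_H+\lambda)$.
\item We have $\sup_N\E\|H_0^N+P_0^N\|_\sigma<\infty$ and $F_0^N\Rightarrow X_0$. For each $i$, $\lim_{\eps\to0}\limsup_N\P[H_0^N(i)\le\eps]=0$.
\item One of the following holds:
\begin{enumerate}
\item $K(\eta-\rho)>\nu$, and $NP_0^N(i)\to\infty$ in probability for each $i$;
\item $N^2\iota_P^N\to\infty$;
\item $K\eta\le\nu$.
\end{enumerate}
\end{enumerate}
\end{assumption}

Alternatives (a) and (c) allow $\iota_H^N=\iota_P^N=0$. Alternative (b) puts no restriction on the ecological parameters. It asks only that the number of predators entering a deme during a time interval of length $N$ tends to infinity.

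\begin{theorem}\label{thm:conv}
Consider either model under Assumption~\ref{ass}. The system
\begin{equation}\label{eq:Xh}
\begin{split}
dX_t(i)={}&\kappa\sum_jm(i,j)\frac{h(X_t(j))}{h(X_t(i))}\big(X_t(j)-X_t(i)\big)dt-\alpha X_t(i)(1-X_t(i))\,dt\\
&+\sqrt{\frac{\beta_HX_t(i)(1-X_t(i))}{h(X_t(i))}}\,dW_t(i)
\end{split}
\end{equation}
has a unique strong solution in $[0,1]^\D$, and $(F^N_{Nt})_{t\ge0}\Rightarrow X$ in $D([0,\infty),[0,1]^\D)$. Moreover, for all $i$ and $T$,
\begin{equation}\label{eq:equil}
\lim_{N\to\infty}\E\int_0^T\big|H^N_{Nt}(i)-h(F^N_{Nt}(i))\big|+\big|P^N_{Nt}(i)-p(F^N_{Nt}(i))\big|\,dt=0 .
\end{equation}
\end{theorem}

We have $h=h_\infty$ on $[0,1]$ exactly when $K(\eta-\rho)\ge\nu$. With $\beta=b\beta_H$, equation \eqref{eq:Xh} is then the equation of HJM:
\begin{equation}\label{eq:X}
\begin{split}
dX_t(i)={}&\kappa\sum_jm(i,j)\frac{a-X_t(i)}{a-X_t(j)}\big(X_t(j)-X_t(i)\big)dt-\alpha X_t(i)(1-X_t(i))\,dt\\
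&+\sqrt{\beta(a-X_t(i))X_t(i)(1-X_t(i))}\,dW_t(i).
\end{split}
\end{equation}
The hypotheses of their Theorem 2.3 imply Assumption~\ref{ass} with (a). Among them are $\lambda>\nu$, $\eta-\rho>\lambda/K$, $\gamma\ge2\delta$, $\iota_H^N\ge\frac32\beta_H^N$ and $\iota_P^N\ge\beta_P^N$, none of which is needed here. (The default parameters of their simulations violate the second and third of these.) Under their hypotheses HJM also obtain a rate in \eqref{eq:equil}; we do not claim one.

\begin{remark}
The order $N^{-2}$ in (b) is sharp. Take the individual-based model on one deme with $P_0^N=0$ and $N^2\iota_P^N\le L$, and let $X_0=x\in(0,1)$ with $p(x)>0$. With probability at least $e^{-L}$, no predator arrives before time $N$. Given this event the value of $\nu$ is irrelevant, so by case (c) the frequency converges on $[0,1]$ to the solution of \eqref{eq:Xh} with $h\equiv K$. Since $h(x)<K$, the quadratic variation shows that this law is singular to the law of $X$. Hence $F^N_{N\cdot}$ does not converge to $X$.
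\end{remark}

\subsection{Invasion and fixation in space}
In the next three theorems, $\D$ is infinite, $m$ is irreducible, $\kappa,\beta>0$, $\alpha\ge0$, $a>1$, and $X$ solves \eqref{eq:X}. Let $m_t=e^{t\kappa\Delta}$ be the transition matrix of the migration random walk. We first consider a trait with finite initial mass.

\begin{theorem}\label{thm:inv}
Let $X_0=x$ with $0<|x|<\infty$, and put $w=\sum_ix(i)/(a-x(i))$. Almost surely, $|X_t|$ tends to $0$ or to $\infty$. The event $\mathcal S=\{|X_t|\to\infty\}$ has probability zero if $\alpha\ge\beta$. If $\alpha<\beta$, then
\[
1-\exp\Big(-2\big(1-\tfrac\alpha\beta\big)\tfrac{a-1}a\,w\Big)\le\P[\mathcal S]\le1-\exp\Big(-2\big(1-\tfrac\alpha\beta\big)w\Big).
\]
\end{theorem}

These bounds do not involve $\kappa$ or $m$. Compare the invariance of fixation probabilities found by \citet{Mar} for constant deme sizes.

We say that \emph{$\D$ is a group} if $\D$ has a group structure with $m(gi,gj)=m(i,j)$ for all $g,i,j$. A random $Z\in[0,1]^\D$ has \emph{positive density} if $\sup_i\P[(m_1Z)(i)\le\eps]\to0$ as $\eps\to0$. This holds if $\inf_iZ(i)>0$ a.s. It also holds on a group if $Z$ has a translation invariant law and $Z\ne\uz$ a.s.

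\begin{theorem}\label{thm:fix}
Let $i,j\in\D$.
\begin{enumerate}
\item[(i)] If $\alpha<\beta$ and $X_0$ has positive density, then $X_t(i)\to1$ in $L^1$.
\item[(ii)] If $\alpha>\beta$ and $\uo-X_0$ has positive density, then $X_t(i)\to0$ in $L^1$.
\item[(iii)] Let $\alpha=\beta$ and $X_0\equiv x\in(0,1)$. If two independent random walks started at $i$ and $j$ a.s.\ spend infinite time together, then $\E[X_t(i)(1-X_t(j))]\to0$. Otherwise this expectation stays bounded away from zero.
\end{enumerate}
\end{theorem}

Part (iii) is the familiar dichotomy for neutral interacting diffusions \citep{CG}, and is included for completeness.

One might expect that a trait which has invaded always goes on to fixation. Our last theorem shows how far this is true. We say that $m$ has \emph{subexponential growth} if, in the graph with edges $\{i,j\}$ for $m(i,j)>0$, the ball of radius $r$ around a fixed deme has $e^{o(r)}$ elements. Finite-range migration on $\Z^d$ is an example. Let $\|m\|$ be the operator norm on $\ell^2(\D)$. On a group, $\|m\|=\limsup_nm^n(i,i)^{1/n}$, and this number equals $1$ if and only if the group is amenable \citep{Kesten}.

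\begin{theorem}\label{thm:geo}
Let $\alpha<\beta$, let $X_0=x$ with $0<|x|<\infty$, and let $i\in\D$.
\begin{enumerate}
\item[(i)] If $m$ has subexponential growth, then $X_t(i)\to1$ a.s.\ on $\mathcal S$. If instead $|x|=\infty$, then $X_t(i)\to1$ a.s.
\item[(ii)] If $\D$ is an amenable group, then $\limsup_{t\to\infty}X_t(i)=1$ a.s.\ on $\mathcal S$.
\item[(iii)] If $\beta-\alpha<\kappa(1-\|m\|)$, then $X_t(i)\to0$ a.s.
\item[(iv)] There is an Abelian group $\D$ with a matrix $m$ such that, for all parameters and all such $x$, $\liminf_{t\to\infty}X_t(i)=0$ a.s.
\end{enumerate}
\end{theorem}

Thus, on a group, a successful invader returns to every deme for all $\alpha<\beta$ exactly when the group is amenable. In the example of (iv), each deme oscillates forever between the two types on $\mathcal S$, so the $\limsup$ in (ii) cannot be replaced by a limit.

Two questions remain open. We do not know whether the limit in (ii) exists for all finitely generated amenable groups. We also do not determine the long-term behavior of \eqref{eq:Xh} when $K(\eta-\rho)<\nu<K\eta$.

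\section{Convergence of the defender frequencies}\label{sec:conv}
We treat one deme at a time and regard migration into it as a perturbation that is small in $L^2$. Stopping times then replace inverse moments.

\subsection{Setting}
Let Assumption~\ref{ass} hold, fix $T>0$ and a deme $i$, and let $N$ be large. Unless a deme is indicated, all quantities refer to $i$. Put $n=NP$ and
\[
I=1+\sum_jm(i,j)\big(H(j)+P(j)\big),\qquad u=N\iota_P^N+N\kappa_P^N\sum_{j\ne i}m(i,j)P(j).
\]
So $u$ is the rate at which predators arrive, and $N\iota_P^N\le u\le CI$. Constants may depend on $i$ and $T$, but not on $N$. Since $e(F)\le\eta$,
\begin{equation}\label{eq:mass}
\eta Hr_H+\delta Pr_P\le\eta\lambda H(1-H/K)-\delta\nu P-\delta\gamma P^2 .
\end{equation}

\subsection{Preliminaries}
\begin{lemma}\label{lem:L2}
We have $\E\int_0^{NT}\|(H_t+P_t)^2\|_\sigma\,dt\le CN$ and $\E\int_0^{NT}I_t^2\,dt\le CN$.
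\end{lemma}
\begin{proof}
Let $S=\eta H+\delta P$. By \eqref{eq:mass}, the drift of $S(j)$ is at most $C-cS(j)^2+C(mS)(j)$, uniformly in $j$. Stop when $\|S\|_\sigma$ exceeds $L$, take expectations and sum with weights $\sigma_j$. We have $\|mS\|_\sigma\le c_\sigma\|S\|_\sigma$, and this term is absorbed by $\frac c2\|S^2\|_\sigma$ and a constant. Letting $L\to\infty$ gives the first bound. The second follows from Jensen's inequality and $m(i,j)\le c_\sigma\sigma_j/\sigma_i$.
\end{proof}

For a $C^2$ function $f$ of $(H,F,n)$, write the drift of $f(H_t,F_t,n_t)$ as $\cL f=\cL^Hf+\cL^Pf$, where the two parts come from changes of the prey and of the predators. Let $[f]_H$ be the supremum of the absolute first and second derivatives in $(H,F)$ within distance $C/N$ of the current state, with $n$ fixed. Let $[f]_P$ be the supremum of $|\partial_n^2f(H,F,n')|$ over $n'\ge0$ with $|n'-n|\le1$.

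\begin{lemma}\label{lem:gen}
In both models, while $(H,P)$ lies in a fixed compact subset of $(0,\infty)\times[0,\infty)$,
\begin{align}
|\cL^Hf-Hr_H\partial_Hf|&\le C\tfrac IN[f]_H,\label{eq:GH}\\
|\cL^Pf-(nr_P+u)\partial_nf|&\le C\tfrac nN|\partial_nf|+C(n+u)[f]_P.\label{eq:GP}
\end{align}
\end{lemma}
\begin{proof}
The drift of $(A,B)$ is $r_H\cdot(A,B)+O(I/N)$, and $A\partial_A+B\partial_B=H\partial_H$. The drift of $n$ is $nr_P+u+O(n/N)$. In the individual-based model, $(A,B)$ makes jumps of size $1/N$ at rate $O(N+I)$, and $n$ makes jumps of size $1$ at rate $O(n+u)$. Now use Taylor's formula. In the diffusion model the variance rates are $O(1/N)$ and $O(n)$, and we use It\^o's formula.
\end{proof}

In particular, $|\cL^Pf-Pr_P\partial_Pf|$ is at most $CI/N$ times a local bound for the first two $P$-derivatives of $f$.

\subsection{Convergence of the population sizes}
We first show that the prey stays away from extinction, whatever the predators do. The function
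\[
V=\tfrac2\nu(\eta H+\delta P)-\log H
\]
has compact sublevel sets in $(0,\infty)\times[0,\infty)$. Let $\tau_R=0$ if $V_0>R$. Otherwise let $\tau_R$ be the first time at which $V_t\ge R+1$.

\begin{lemma}\label{lem:confine}
$\lim_{R\to\infty}\limsup_{N\to\infty}\P[\tau_R\le NT]=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:mass},
\[
Hr_H\partial_HV+Pr_P\partial_PV\le-\lambda+\tfrac\lambda KH+\tfrac{2\eta\lambda}\nu H(1-H/K)-\delta P .
\]
The right side is at most $-\lambda/2$ outside a compact subset of $(0,\infty)\times[0,\infty)$, and hence on $\{V\ge R\}$ for large $R$. Put $z=(V-R)^+$. Before $\tau_R$, Lemma~\ref{lem:gen} gives
\[
\cL z^3\le-\tfrac32\lambda z^2+C\tfrac IN\big(z+\tfrac1N\big)\le CI^2/N^2 .
\]
Dynkin's formula and Lemma~\ref{lem:L2} yield $\P[\tau_R\le NT,\,V_0\le R]\le C/N$. Finally, $\limsup_N\P[V_0>R]\to0$ as $R\to\infty$ by Assumption~\ref{ass}.
\end{proof}

Fix $R$ and put $\tau=\tau_R\wedge NT$. Constants may now depend on $R$, and Dynkin's formula is always applied on the event $\{V_0\le R\}$. Next we show that predators are numerous whenever they are viable. As in permanence theory \citep{HS}, we use a weighted product of the two densities.

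\begin{lemma}\label{lem:pred}
For every $\eps>0$, $\displaystyle\lim_{N\to\infty}\frac1N\E\int_0^\tau\frac{\1_{\{p(F_t)\ge2\eps\}}}{n_t+1}\,dt=0$.
\end{lemma}
\begin{proof}
In case (c) we have $p\equiv0$ and there is nothing to prove. Otherwise put $\xi=Ke(F)/\lambda$, so that
\[
r_P+\xi r_H=(\gamma+\delta\xi)\big(p_\infty(F)-P\big).
\]
Let $G=\exp(-\vartheta nH^\xi)$ with $\vartheta\in(0,1]$. Before $\tau$ we have $c\le H^\xi\le C$ and $n\le CN$. Hence $[G]_H\le C(n+n^2)G$ and $[G]_P\le C\vartheta^2G$, and Lemma~\ref{lem:gen} gives
\[
\cL G\le-\vartheta H^\xi\big[n(\gamma+\delta\xi)(p_\infty(F)-P)+u\big]G+C\vartheta^2(n+u)G+C\tfrac IN(n+n^2)G ,
\]
with $C$ independent of $\vartheta$. Suppose that $p(F)\ge\eps$ and $P\le\eps/2$. For a small fixed $\vartheta$, the first two terms together are at most $-2c(n+u)G$. The last term is at most $cnG+CI^2N^{-2}n(1+n)^2G$, and $n(1+n)^2G$ is bounded. If instead $P>\eps/2$, then $G$ is exponentially small in $N$. In both cases,
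\begin{equation}\label{eq:LG}
\cL G\le-c(n+u)G+CI^2/N^2\qquad\text{on }\{p(F)\ge\eps\}.
\end{equation}

In case (a) we may decrease $\eps$ so that $p\ge\eps$ on $[0,1]$. Let $\tau'$ be the first time at which $n\le L$. By \eqref{eq:LG} and Lemma~\ref{lem:L2},
\[
e^{-CL}\,\P[\tau'<\tau]\le\E[G_0;V_0\le R]+C/N\to0 .
\]
So the upper limit of the expression in the lemma is at most $T/L$, and $L$ is arbitrary.

In case (b) choose a smooth $\chi$ with $\1_{\{p\ge2\eps\}}\le\chi\le\1_{\{p\ge\eps\}}$. Since $[G]_H$ and $[\chi(F)G]_H$ are bounded, \eqref{eq:GH} gives $\cL(\chi(F)G)\le\chi(F)\cL G+CI/N$. Now \eqref{eq:LG}, the bound $u\ge N\iota_P^N$ and Lemma~\ref{lem:L2} imply
\[
\frac1N\E\int_0^\tau\chi(F_t)G_t\,dt\le\frac C{N^2\iota_P^N}\to0 .
\]
The claim follows because $1/(n+1)\le1/L+e^{CL}G$ for every $L$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:equil}]
Evaluate $e,h,p$ at $F$. With $q=(\nu-Ke)^+$ we have $pq=0$ and
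\begin{equation}\label{eq:rH}
r_H=-\tfrac\lambda K(H-h)-\delta(P-p),\qquad r_P=e(H-h)-\gamma(P-p)-q .
\end{equation}
Therefore
\begin{equation}\label{eq:volt}
e(H-h)r_H+\delta(P-p)r_P\le-c\big[(H-h)^2+(P-p)^2\big].
\end{equation}
Let $\eps\in(0,1)$, and let $\tilde h,\tilde p$ be smooth and uniformly within $\eps$ of $h,p$. We regularize the Volterra function used by HJM and set
\[
U=e(F)\big(H-\tilde h(F)\log H\big)+\delta\big(P-\tilde p(F)\log(n+1)\big).
\]
Up to time $\tau$ we have $|U|\le C\log N$ and $[U]_H\le C_\eps\log N$. By \eqref{eq:GP}, $\cL^P\log(n+1)=r_P+O(I/(n+1))$. Together with \eqref{eq:volt} this gives
\[
\cL U\le-c\big[(H-h)^2+(P-p)^2\big]+CI\Big(\eps+\frac{\1_{\{p\ge2\eps\}}}{n+1}\Big)+C_\eps I\,\frac{\log N}N ,
\]
where $c$ and $C$ do not depend on $\eps$. Apply Dynkin's formula, the Cauchy--Schwarz inequality and Lemmas~\ref{lem:L2} and~\ref{lem:pred}. Letting $N\to\infty$ and then $\eps\to0$, we get
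\[
\frac1N\E\int_0^\tau(H-h)^2+(P-p)^2\,dt\to0 .
\]
By Lemma~\ref{lem:L2}, the event $\{\tau_R\le NT\}$ contributes at most $C\,\P[\tau_R\le NT]^{1/2}$ to \eqref{eq:equil}, with $C$ independent of $R$. Lemma~\ref{lem:confine} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}
The function $h$ is Lipschitz and bounded below. So the drift in \eqref{eq:Xh} is Lipschitz for $\|\cdot\|_\sigma$, and the noise coefficient is $\frac12$-H\"older. For two solutions driven by the same noise, the argument of \citet{YW} gives
\[
\E\|X_t-\tilde X_t\|_\sigma\le\E\|X_0-\tilde X_0\|_\sigma+C\int_0^t\E\|X_r-\tilde X_r\|_\sigma\,dr .
\]
Pathwise uniqueness follows. The same argument applies to the other systems below; see also \citet{SS}. It remains to prove tightness and to show that limit points solve the martingale problem for the generator $\mathcal A$ of \eqref{eq:Xh}.

Let $f$ be a smooth function of the coordinates in a finite set $J$. Until the first of the times $\tau_R(i)$, $i\in J$, the process $f(F_{Nt})$ has drift
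\begin{equation}\label{eq:AN}
\begin{split}
\sum_{i\in J}\bigg\{\Big[&N\kappa_H^N\sum_jm(i,j)\frac{H(j)}{H(i)}\big(F(j)-F(i)\big)-N\alpha^NF(i)(1-F(i))\Big]\partial_if\\
&+\frac{v^N(i)F(i)(1-F(i))}{2H(i)}\,\partial_i^2f+O\big(I(i)/N\big)\bigg\}.
\end{split}
\end{equation}
In the diffusion model this is It\^o's formula, with $v^N=N\beta_H^N$.

In the individual-based model, suppose that a deme holds $k=NH$ prey. A birth, death or emigration of a uniformly chosen prey leaves the mean of $F$ unchanged, and so does immigration from outside. Each such event has variance $F(1-F)/(k\pm1)^2$. An arrival from deme $j$ changes $F(i)$ by $(F(j)-F(i))/(k+1)$ on average. The death of a defender changes it by $-(1-F)/(k-1)$. Migration, immigration and the additional deaths of defenders occur at rate $O(I)$, so their second order terms, including those involving two demes, are part of the error. This gives \eqref{eq:AN}, where $v^N=\beta_H-r_H$ is the sum of the per capita birth and death rates.

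Take $f(x)=x(i)$ and $f(x)=x(i)^2$. The stopped process $F_{N\cdot}(i)$ has drift and variance rate $O(I)$ and jumps $O(1/N)$. By Lemma~\ref{lem:L2} and Aldous' criterion it is tight, with continuous limit points. Lemma~\ref{lem:confine} removes the stopping. Hence $F_{N\cdot}$ is tight in $D([0,\infty),[0,1]^\D)$, with continuous limit points.

By \eqref{eq:rH}, the difference between \eqref{eq:AN} and $\mathcal Af(F)$ is at most a constant times
\[
\sum_{i\in J}\Big(o(1)I(i)+|H(i)-h(F(i))|+|P(i)-p(F(i))|+\sum_jm(i,j)|H(j)-h(F(j))|\Big).
\]
The expected integral of this expression over $t\in[0,T]$ tends to zero by \eqref{eq:equil}. Here we use that, by Lemma~\ref{lem:L2}, the demes $j$ outside a finite set $J'$ contribute at most $C(\sum_{j\notin J'}m(i,j))^{1/2}$.

The functions $f$ and $\mathcal Af$ are bounded and continuous. So, for $t\le T$, the process $f(F_{Nt})-\int_0^t\mathcal Af(F_{Nr})\,dr$ differs in $L^1$ from a martingale by at most $o(1)+C\sum_{i\in J}\P[\tau_R(i)\le NT]$, with $C$ independent of $R$. Let $N\to\infty$ and then $R\to\infty$. Every limit point solves the martingale problem and is thus a weak solution of \eqref{eq:Xh}. Together with pathwise uniqueness, this proves the theorem.\qed

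\section{Long-term behavior on an arbitrary network}\label{sec:long}
\subsection{Setting}
Let $\varphi(x)=(a-1)x/(a-x)$, an increasing bijection of $[0,1]$. Direct computation gives
\[
\varphi'(x)\frac{a-x}{a-x'}(x'-x)=\varphi(x')-\varphi(x),\qquad \varphi'(x)x(1-x)=\varphi(x)(1-\varphi(x)),
\]
as well as $(a-x)\varphi''=2\varphi'$ and $(a-x)\varphi'=a-1+\varphi$. By It\^o's formula, $Y=\varphi(X)$ solves
\begin{equation}\label{eq:Y}
dY=\kappa\Delta Y\,dt+sY(1-Y)\,dt+\sqrt{v(Y)Y(1-Y)}\,dW,
\end{equation}
with $s=\beta-\alpha$ and $v(y)=\beta(a-1+y)$. The ratios $Y/X$ and $(1-Y)/(1-X)$ are bounded above and below, so it suffices to study $Y$.

We only use that $v$ is Lipschitz with values in $[v_-,v_+]$, where $v_-=\beta(a-1)$ and $v_+=\beta a$. Note that $\uo-Y$ solves an equation of the same kind, with $-s$ in place of $s$. Taking expectations in \eqref{eq:Y} with $Y_0=y$ gives
\begin{equation}\label{eq:mean}
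\E Y_t\le e^{s^+t}m_ty,\qquad\E|Y_t|\le e^{s^+t}|y| .
\end{equation}

For $y,y'\in[0,1]$ put
\[
d(y,y')=y(1-y')+y'(1-y)=(y-y')^2+y(1-y)+y'(1-y'),
\]
and let $D_t(i)=\sum_jm(i,j)\,d(Y_t(i),Y_t(j))$. Since $d(y,y')\ge\max\{|y-y'|,\,y(1-y)\}$, the absolute drift and the variance rate of $Y(i)$ are at most $CD(i)$. Also, $d$ vanishes only at $(0,0)$ and $(1,1)$. By irreducibility, therefore,
\begin{equation}\label{eq:fact}
Y_t\to\uz\ \text{ or }\ Y_t\to\uo\qquad\text{a.s. on }\Big\{\int_0^\infty D_t(i)\,dt<\infty\text{ for all }i\Big\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:inv}}
Let $Y_0=y$ with $|y|<\infty$, and put $Q=\sum_iY(i)(1-Y(i))$. By \eqref{eq:mean} we may sum \eqref{eq:Y} over $i$. Then $|Y_t|$ is a continuous semimartingale with drift $sQ$ and variance rate in $[v_-Q,v_+Q]$.

We claim that $|Y_t|\to0$ a.s.\ on $\{\sup_t|Y_t|<\infty\}$. Let $\tau$ be the hitting time of a level $k>|y|$. It\^o's formula for $e^{L|Y|}$ with $L$ large gives $\E\int_0^\tau Q\,dt<\infty$. The drift of $Y(i)(1-Y(i))$ is $\kappa D(i)+O\big(Y(i)(1-Y(i))\big)$. Summing over $i$ and using $Q\le k$, we obtain $\E\int_0^\tau\sum_iD_t(i)\,dt<\infty$.

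This has two consequences. First, by \eqref{eq:fact}, $Y_t\to\uz$ on $\{\tau=\infty\}$, since $\D$ is infinite and $|Y_t|\le k$. Second, the total variations of the drift parts of the $Y_{\cdot\wedge\tau}(i)$ are summable over $i$, and by Doob's inequality so are the squared suprema of their martingale parts. Thus $\sum_i\sup_{t\le\tau}Y_t(i)^2<\infty$ a.s. Dominated convergence now gives $|Y_t|-Q_t=\sum_iY_t(i)^2\to0$ on $\{\tau=\infty\}$. On this event $|Y_t|$ converges, because $\int_0^\infty Q\,dt<\infty$. So $Q_t$ has the same limit, which must be $0$. This proves the claim.

If $s\le0$, then $|Y_t|$ is a nonnegative supermartingale. It is a.s.\ bounded and hence tends to $0$. If $s>0$, then $\exp(-2s|Y_t|/v_+)$ is a bounded supermartingale and $\exp(-2s|Y_t|/v_-)$ is a bounded submartingale. So $|Y_t|$ converges in $[0,\infty]$, the limit is $0$ or $\infty$, and
\begin{equation}\label{eq:ext}
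e^{-2s|y|/v_-}\le\P[|Y_t|\to0]\le e^{-2s|y|/v_+}.
\end{equation}
Since $|y|=(a-1)w$, the theorem follows.\qed

\subsection{A duality inequality}
Let $s>0$ and $\theta=2s/v_+$. Fix $o\in\D$ and $\zeta\in\{0,1\}$. Let $Y'$ be independent of $Y$ and solve \eqref{eq:Y} with $v\equiv v_+$ and with the additional drift $\zeta\theta^{-1}(1-Y'(o))$ in deme $o$. The next lemma is a one-sided form of the self-duality of \citet{AS}.

\begin{lemma}\label{lem:dual}
If $Y_0=y$ and $Y'_0=y'$ with $|y'|<\infty$, then
\[
\E\exp\Big(-\theta\langle Y_t,y'\rangle-\zeta\int_0^tY_r(o)\,dr\Big)\le\E\exp\big(-\theta\langle y,Y'_t\rangle\big).
\]
\end{lemma}
\begin{proof}
Put $\Phi=e^{-\theta\langle y,y'\rangle}$ and
\[
\Xi=-\theta\kappa\langle\Delta y,y'\rangle-\theta s\sum_iy(i)(1-y(i))\,y'(i)(1-y'(i)).
\]
Since $\frac12\theta^2v\le\theta s$, the generator of $Y$ applied to $\Phi$ is at most $\Xi\Phi$. Since $m$ is symmetric, the generator of $Y'$ applied to $\Phi$ equals
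\[
\big[\Xi-\zeta y(o)(1-y'(o))\big]\Phi\ge\big[\Xi-\zeta y(o)\big]\Phi .
\]
Both generator terms are $O(1+|y'|)$, and $\E\sup_{r\le t}|Y'_r|<\infty$. By the usual interpolation \citep[Theorem 4.4.11]{EK}, the function
\[
r\mapsto\E\Big[\Phi(Y_r,Y'_{t-r})\exp\Big(-\zeta\int_0^rY_{r'}(o)\,dr'\Big)\Big]
\]
is nonincreasing on $[0,t]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fix}}
(i) For summable $z\in[0,1]^\D$, the process $\exp(-\theta\langle Y_r,m_{1-r}z\rangle)$, $r\in[0,1]$, is a supermartingale. Indeed, the migration terms cancel and $\frac12\theta v\,m_{1-r}z\le s$. Take $\zeta=0$ and $Y_0'=\1_{\{i\}}$. The Markov property at time $1$ and Lemma~\ref{lem:dual} give
\[
\E e^{-\theta Y_{t+1}(i)}\le\E e^{-\theta\langle Y_1,Y'_t\rangle}\le\E e^{-\theta\langle m_1Y_0,Y'_t\rangle}.
\]
By \eqref{eq:ext} for constant $v$, we have $|Y'_t|\to\infty$ with probability $1-e^{-\theta}$. Markov's inequality, applied to the mass of $Y'_t$ on the demes where $m_1Y_0\le\eps$, shows that
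\[
\P\big[\langle m_1Y_0,Y'_t\rangle<\tfrac\eps2|Y'_t|\;\big|\;Y'\big]\le2\sup_j\P[(m_1Y_0)(j)\le\eps].
\]
The right side tends to $0$ with $\eps$. Hence $\limsup_t\E e^{-\theta Y_t(i)}\le e^{-\theta}$, which forces $Y_t(i)\to1$ in $L^1$.

(ii) Apply (i) to $\uo-Y$.

(iii) Let $\psi_t(i,j)=\E[Y_t(i)(1-Y_t(j))]$. As $s=0$,
\[
\partial_t\psi_t(i,j)=\kappa(\Delta_i+\Delta_j)\psi_t(i,j)-\1_{i=j}\,k_t(i)\psi_t(i,i)\qquad\text{with }k_t(i)\in[v_-,v_+].
\]
Let $\ell_t$ be the time the two walks spend together up to time $t$. By the Feynman--Kac formula, $\psi_t(i,j)/\psi_0(i,j)$ lies between $\E e^{-v_+\ell_t}$ and $\E e^{-v_-\ell_t}$.\qed

\section{The fate of an invading defense allele}\label{sec:geo}
In this section $s>0$ and $Y_0=y$. We prove the parts of Theorem~\ref{thm:geo} in the order (i), (ii), (iii), (iv).

\subsection{Subexponential growth}
Weighted martingales are a standard tool for the biased voter model \citep{LTV}. For diffusions they need a concave correction, which produces a gradient term. Put $c_0=\min\{\frac12,\frac s{4v_+}\}$ and $f(z)=z+c_0z(1-z)$. Then $\frac12\le f'\le\frac32$ and $sf'-c_0v\ge s/4$. Writing $Y_i=Y(i)$, the drift of $f(Y_i)$ equals
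\[
\kappa\sum_jm(i,j)\big[f(Y_j)-f(Y_i)+c_0(Y_j-Y_i)^2\big]+\big(sf'(Y_i)-c_0v(Y_i)\big)Y_i(1-Y_i).
\]
For a finite nonempty $J\subset\D$ and $\eps\in(0,1]$, the weights $\phi_i=e^{-\eps\operatorname{dist}(i,J)}$ are summable. Let $M=\sum_i\phi_if(Y_i)$ and $\mathcal E=\sum_i\phi_iD(i)$. Neighboring weights differ by a factor of at most $e^\eps<3$. Hence
\[
\mathcal E\le\sum_{i,j}\phi_im(i,j)(Y_i-Y_j)^2+4\sum_i\phi_iY_i(1-Y_i),
\]
and, by the symmetry of $m$,
\[
\sum_{i,j}\phi_im(i,j)\big(f(Y_j)-f(Y_i)\big)=\tfrac12\sum_{i,j}m(i,j)(\phi_i-\phi_j)\big(f(Y_j)-f(Y_i)\big)\ge-\tfrac34(e^\eps-1)\mathcal E .
\]
For small $\eps$, therefore, $M$ has drift at least $c\mathcal E$ and variance rate at most $C\mathcal E$. The constants $\eps,c,C$ do not depend on $J$.

Since $M$ is bounded, $\E\int_0^\infty\mathcal E\,dt<\infty$. By \eqref{eq:fact}, $Y_t$ tends a.s.\ to $\uz$ or to $\uo$. With $\theta'=2c/C$, the process $e^{-\theta'M}$ is a supermartingale, so $\P[Y_t\to\uz]\le e^{-\theta'M_0}$. Letting $J\uparrow\D$ gives
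\[
\P[Y_t\to\uz]\le e^{-\theta'|y|}.
\]
This settles the case $|y|=\infty$. If $|y|<\infty$, the Markov property gives $\P[Y_t\to\uz\mid\mathcal F_r]\le e^{-\theta'|Y_r|}$, which tends to $0$ on $\mathcal S$ as $r\to\infty$. L\'evy's zero-one law proves (i).\qed

\subsection{Amenable groups}
Let $\cN$ be the following particle system, started from one particle at $x$. Particles perform independent migration walks. Each particle splits into two at rate $s$, and each pair in the same deme coalesces at rate $v_+$. Let $\cN_t(o)$ be the number of particles in deme $o$.

\begin{lemma}\label{lem:hit}
If $\D$ is an amenable group, then $\inf_x\P_x[\cN\text{ visits }o]>0$.
\end{lemma}

The proof is a second moment argument. Amenability enters through the fact that the return probability decays subexponentially. We exploit this by a truncated exponential tilt, a device from the theory of heavy tails \citep[cf.][]{FK}.

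\begin{proof}
If the walk is recurrent, follow a single line of descent. So assume that $\pi(t)=m_t(o,o)$ satisfies $G=\int_0^\infty\pi(t)\,dt<\infty$. Symmetry and invariance give
\begin{equation}\label{eq:l2}
2\big(\pi(t)-m_t(i,j)\big)=\|m_{t/2}(i,\cdot)-m_{t/2}(j,\cdot)\|_2^2,
\end{equation}
and in particular $m_t(i,j)\le\pi(t)$.

\emph{Step 1: consequences of amenability.} Since $\limsup_nm^n(o,o)^{1/n}=1$, we have $\int_0^\infty e^{\eps t}\pi(t)\,dt=\infty$ for every $\eps>0$. By the spectral theorem $\pi$ is decreasing and log-convex, so $\pi'/\pi\to0$. Now
\[
-\pi'(t)=\kappa\sum_jm(o,j)\big(\pi(t)-m_t(j,o)\big).
\]
Thus \eqref{eq:l2} is $o(\pi(t))$ whenever $m(i,j)>0$, and by the triangle inequality for all $i,j$. This gives the ratio limit $m_t(x,o)/\pi(t)\to1$ of \citet{Avez}.

Put $q=e^{-v_+G}$. For $T>0$ define $\eps=\eps_T>0$ by
\begin{equation}\label{eq:tilt}
\int_0^T(e^{\eps t}-1)\pi(t)\,dt=\frac q{2v_+}.
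\end{equation}
Then $\eps_T\to0$ as $T\to\infty$, so the mass in \eqref{eq:tilt} moves to large times. By the ratio limit, for every $x$,
\begin{equation}\label{eq:first}
\liminf_{T\to\infty}\int_0^Te^{\eps t}m_t(x,o)\,dt\ge\frac q{2v_+}.
\end{equation}

\emph{Step 2: two lines of descent.} Given the whole history $\mathcal H$ of $\cN$, choose two lines of descent independently, tossing a fair coin at each splitting. Let $\xi_t$ and $\xi'_t$ be their positions, and put
\[
Z=\int_0^Te^{\eps t}\,\P[\xi_t=o\mid\mathcal H]\,dt .
\]
If $Z>0$, then $\cN$ visits $o$. The process $\xi$ is a migration walk, so $\E Z$ is the integral in \eqref{eq:first}. By conditional independence,
\begin{equation}\label{eq:second}
\E Z^2=\E\bigg[\int_0^Te^{\eps t}\1_{\{\xi_t=o\}}\,dt\cdot\Gamma\bigg],\qquad\text{where }\ \Gamma=\E\bigg[\int_0^Te^{\eps t}\1_{\{\xi'_t=o\}}\,dt\;\bigg|\;\xi\bigg].
\end{equation}

\emph{Step 3: a bound for $\Gamma$.} Condition on the path $\xi$. The second line runs through cycles with two phases. In the first phase it sits on the same particle as the first line, for an exponential time $T_1$ of rate $s/2$. In the second phase it follows an independent walk for a time $T_2\le\infty$, and rejoins the first line at rate $v_+$ while the two positions agree.

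Whatever $\xi$ and the past may be, the independent walk is at any prescribed deme after time $r$ with probability at most $\pi(r)$. So $T_2$ has density at most $v_+\pi(r)$ on $(0,\infty)$, and $\P[T_2=\infty]\ge q$ by Jensen's inequality. With \eqref{eq:tilt} we get
\[
\E[e^{\eps T_2};\,T_2\le T]\le1-q+v_+\int_0^T(e^{\eps r}-1)\pi(r)\,dr=1-\tfrac q2 .
\]
Take $T$ so large that $\eps\le s/4$ and $\E e^{\eps T_1}(1-\frac q2)\le1-\frac q4$. The starting times $0=t_0<t_1<\dots$ of the cycles then satisfy
\[
\E[e^{\eps t_k};\,t_k\le T\mid\xi]\le(1-\tfrac q4)^k .
\]
Given the past, a cycle starting at $t_k\le T$ contributes at most
\[
e^{\eps t_k}\Big(\E\int_0^{T_1}e^{\eps r}dr+\E e^{\eps T_1}\int_0^Te^{\eps r}\pi(r)\,dr\Big)\le e^{\eps t_k}\Big(\frac4s+2G+\frac q{v_+}\Big).
\]
Summing over $k$ gives $\Gamma\le C$, with $C$ independent of $\xi$, $x$ and $T$.

By \eqref{eq:second}, $\P[Z>0]\ge(\E Z)^2/\E Z^2\ge\E Z/C$. The lemma follows from \eqref{eq:first}.
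\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}(ii)]
Take $o=i$, $\zeta=1$ and $Y'_0=\uz$. On the function $\prod_j(1-y'(j))^{n(j)}$, the generator of $Y'$ acts like the generator of $\cN$ minus the potential $\theta^{-1}n(o)$. The total number of particles is dominated by a Yule process. This yields the moment duality of \citet{SU},
\[
\E Y'_t(x)=\E_x\Big[1-\exp\Big(-\theta^{-1}\int_0^t\cN_r(o)\,dr\Big)\Big].
\]
A line of descent that reaches $o$ stays there for one unit of time with probability at least $e^{-\kappa}$. So Lemma~\ref{lem:hit} gives $\inf_x\lim_t\E Y'_t(x)>0$.

For $1\le|y|<\infty$, concavity gives $1-e^{-\theta\langle y,Y'_t\rangle}\ge(1-e^{-\theta})\langle y,Y'_t\rangle/|y|$. Hence, by Lemma~\ref{lem:dual} and the Markov property, there is a $c>0$ such that
\[
\E\Big[1-\exp\Big(-\int_r^\infty Y_t(o)\,dt\Big)\,\Big|\,\mathcal F_r\Big]\ge c\qquad\text{on }\{|Y_r|\ge1\}.
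\]
As $r\to\infty$ along the integers, the left side converges a.s.\ to the indicator of $\{\int_0^\infty Y_t(o)\,dt=\infty\}$, by dominated convergence for conditional expectations. So this integral is a.s.\ infinite on $\mathcal S$.

Finally, fix $\eps>0$. For large $L$ and while $Y(o)\le1-\eps$, the drift of $e^{LY(o)}$ is at least
\[
e^{LY(o)}\,Y(o)\big(\tfrac12L^2v_-\eps-L\kappa\big)\ge Y(o).
\]
If $\tau$ is the first time after $r$ at which $Y(o)\ge1-\eps$, it follows that $\E\int_r^\tau Y_t(o)\,dt\le e^L$. Thus $\tau<\infty$ a.s.\ on $\mathcal S$, for every $r$ and $\eps$.
\end{proof}

\subsection{Invasion without fixation}
\begin{proof}[Proof of Theorem \ref{thm:geo}(iii)]
By \eqref{eq:mean}, $\sup_j\E Y_t(j)\le|y|\exp\big([s-\kappa(1-\|m\|)]t\big)$, which is integrable in $t$. Since $d(z,z')\le z+z'$, the statement \eqref{eq:fact} applies, and the limit must be $\uz$.
\end{proof}

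In the last example, defenders die out in each finite subgroup long before they return to it from outside.

\begin{proof}[Proof of Theorem \ref{thm:geo}(iv)]
Put $n_1=2$ and define recursively
\[
\D_k=\bigoplus_{l\le k}\Z/n_l\Z,\qquad T_k=e^{k|\D_k|},\qquad n_{k+1}=\lceil e^{kT_k}\rceil .
\]
Let $\D=\bigcup_k\D_k$ and $m(i,j)=\sum_{l\ge1}2^{-l}|\D_l|^{-1}\1_{\D_l}(j-i)$. Put $V=\sum_{j\in\D_k}Y(j)$. The terms with $l\le k$ do not change $V$, so migration contributes at most $\kappa(|Y|/n_{k+1}-2^{-k}V)$ to its drift.

Let $L=2s/v_-$. In the drift of $e^{-LV}$, the It\^o term outweighs the selection term. This drift is therefore at least
\[
L\kappa\big(2^{-k}e^{-L|\D_k|}V-|Y|/n_{k+1}\big).
\]
Integrating and using \eqref{eq:mean}, we obtain
\[
\frac1{T_k}\int_0^{T_k}\E V_t\,dt\le2^ke^{L|\D_k|}\Big(\frac1{L\kappa T_k}+\frac{|y|e^{sT_k}}{n_{k+1}}\Big)\longrightarrow0\qquad(k\to\infty).
\]
Hence $\liminf_t\E Y_t(i)=0$ for every $i$, and Fatou's lemma completes the proof.
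\end{proof}

\end{document}
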